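\documentclass[a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{From branching processes to spatial coalescents without culling:\\ exact genealogies at constant density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct populations in $\R^n$, $n\ge2$, that have density exactly one, whose families evolve as independent continuous-state branching processes, and whose genealogy is an exchangeable and consistent Markov coalescent with multiple mergers. The types of this coalescent are positions, and each merger displaces all other lineages. The construction works under an integral test on the branching mechanism. When the test fails, no such population with a finite dispersal rate exists. We also find the least dispersal variance compatible with a given mechanism, and prove that lineages merge almost surely exactly when it is infinite. In the plane, for bounded birth events, two lineages at distance $t^{\xi/2}$ remain distinct up to time $t$ with limiting probability $\xi^2$, in place of the value $\xi$ of the stepping stone model.
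\end{abstract}

\section{Introduction}

This paper gives an exact correspondence between continuous-state branching processes (CSBPs) and a class of $\Lambda$-coalescents whose types are points of $\R^n$. For every critical branching mechanism that satisfies an integral test, we construct a population with three properties. Its density is one, everywhere and at all times. The sizes of its families are independent CSBPs. Its genealogy is a time-homogeneous, exchangeable and consistent Markov coalescent. No time change, conditioning or small-time approximation is involved (Theorem \ref{thm:exact}).

The idea is to make room for offspring instead of culling. Offspring of total mass $w$ fill a ball of volume $w$ around their parent and push everybody else outwards, as in an incompressible fluid. Backwards in time, the lineages in the ball merge and all the others move inwards. We call this process the \emph{incompressible coalescent}.

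The test is also necessary, for arbitrary population models, Markovian or not. Moreover, our model has the least dispersal variance that the branching mechanism allows (Theorem \ref{thm:converse}). The same number decides whether lineages eventually merge. In the plane they always do, and the law of isolation by distance differs from the classical one (Theorem \ref{thm:long}).

\medskip

Two obstacles have shaped the literature on this subject. The first is that the genealogy of a CSBP is in general not Markovian. Bertoin and Le Gall \cite{BLG} identified the genealogy of Neveu's CSBP with the Bolthausen--Sznitman coalescent. Birkner et al.\ \cite{seven} showed that a time-changed $\Lambda$-coalescent appears only for stable mechanisms. For other mechanisms the known links with $\Lambda$-coalescents hold at small times \cite{BBL,JL}, or after culling. Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} reset the population size at high frequency and obtain a $\Lambda$-coalescent. Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP} extend this to several types and arrive at the coalescents of Johnston, Kyprianou and Rogers \cite{JKR}. Culling destroys the branching property, so these coalescents are only local genealogies. The authors of \cite{GKNP} also ask whether a multitype coalescent should allow simultaneous changes of type, which \cite{JKR} excludes. Simultaneous changes are what makes our correspondence exact.

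\medskip

The second obstacle is Felsenstein's ``pain in the torus'' \cite{Fel}. In dimensions one and two, independent reproduction and independent dispersal produce clumps, and so contradict the uniform density assumed by Mal\'ecot. The stepping stone model and the spatial $\Lambda$-Fleming--Viot process \cite{BEV} avoid this by giving up independent reproduction. The same tension appears in the study of epithelia, whose clones behave like critical branching processes although the tissue stays confluent \cite{Klein}. We keep independent reproduction and uniform density, give up independent dispersal, and determine when this can be done.

\medskip

The closest earlier construction is one-dimensional. On the half-line, the inverse of the flow of subordinators of \cite{BLG} is a Markovian genealogy for every mechanism, as shown by Foucart, Ma and Mallein \cite{FMM}. That theory rests on the order of the line. Our elementary maps are the inverses of the ink-drop maps of mathematical marbling \cite{marbling}. Motion driven by cell division in tissues has been studied in physics \cite{Ranft}, and the far field of our flow resembles that of gravitational allocation \cite{CPPR}. The special role of dimension two in our converse is familiar from optimal matching \cite{AKT,HS}; see \cite{Hue} for compound Poisson measures. We define the forward process by duality, as in \cite{Evans,BEV}.

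We treat critical mechanisms with a single branching type. The continuum of types is on the coalescent side. Multitype branching mechanisms are not covered.

\section{Branching processes and spatial coalescents}

Throughout, $n\ge2$. We write $B_r(x)$ for the ball of radius $r$ centred at $x$, $B_r=B_r(0)$, and $|A|$ for the Lebesgue measure of $A$. The constants $c,C>0$ may change from line to line.

\subsection{Branching at constant density}

Fix a nonzero critical branching mechanism
\[
\psi(q)=\gamma q^2+\int_0^\infty(e^{-qw}-1+qw)\,\mu(dw),\qquad \gamma\ge0,\quad \int (w\wedge w^2)\,\mu(dw)<\infty .
\]
The associated CSBP satisfies $\E_xe^{-qX_t}=e^{-xu_t(q)}$, where $\partial_tu_t=-\psi(u_t)$ and $u_0(q)=q$. We can write $u_t(q)=d_tq+\int(1-e^{-qw})\lambda_t(dw)$ with $d_t+\int w\,\lambda_t(dw)=1$. Since $(q-u_t(q))/t\to\psi(q)$, we have $\lambda_t/t\to\mu$ vaguely on $(0,\infty)$ as $t\downarrow0$.

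The next definition lists what any population with density one and branching families must provide. Think of $\pi_t(dx,dy)$ as the mass of individuals at $x$ at time $t$ whose ancestor at time $0$ was at $y$.

\begin{definition}[Realisations]
Let $O\subset\R^n$ be open and nonempty. A \emph{realisation of $\psi$ on $O$} is a family $(\pi_t)_{t>0}$ of random measures on $\R^n\times\R^n$ whose first marginal is Lebesgue measure, and whose second marginal $M_t$ satisfies
\begin{equation}\label{eq:crm}
\E e^{-M_t(f)}=\exp\Big(-\int u_t(f(y))\,dy\Big)
\end{equation}
for all measurable $f\ge0$ vanishing outside $O$. Its \emph{dispersal rate} at a closed ball $B\subset O$ is
\[
\liminf_{t\downarrow0}\frac1t\,\E\int 1_{\{x\in B\text{ or }y\in B\}}\,(|x-y|^2\wedge1)\,\pi_t(dx,dy).
\]
It is \emph{homogeneous} if $O=\R^n$ and the law of $\pi_t$ is invariant under joint translations of $x$ and $y$. In that case its \emph{dispersal variance} is
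\[
\liminf_{t\downarrow0}\frac1t\,\E\int1_{\{y\in[0,1]^n\}}|x-y|^2\,\pi_t(dx,dy).
\]
\end{definition}

By \eqref{eq:crm}, the restriction of $M_t$ to $O$ is $d_t\,dy+\sum_i W_i\delta_{X_i}$, where the pairs $(X_i,W_i)$ form a Poisson process of intensity $dx\,\lambda_t(dw)$. The integral test of this paper is
\begin{equation}\tag{A}
\gamma=0\qquad\text{and}\qquad
\begin{cases}\int_0^1w^2\log(1/w)\,\mu(dw)<\infty&\text{if }n=2,\\[2pt]
\int_0^1w^{1+2/n}\,\mu(dw)<\infty&\text{if }n\ge3.\end{cases}
\end{equation}

\subsection{The incompressible coalescent}

For $w>0$, let $\ell=\ell(w)$ be the radius of a ball of volume $w$, and put
\[
T_w(y)=y\,\big(1-\ell^n/|y|^n\big)_+^{1/n},\qquad g_w(y)=T_w(y)-y .
\]
The map $T_w$ collapses $B_\ell$ to the origin and preserves volume elsewhere. So it sends Lebesgue measure to Lebesgue measure plus $w\delta_0$. Define
\[
\cV=\int\mu(dw)\int|g_w(x)|^2\,dx\quad\text{if }\gamma=0,\qquad \cV=\infty\quad\text{if }\gamma>0 .
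\]
For $n=2$ we always have $\cV=\infty$. For $n\ge3$ and $\gamma=0$, scaling gives $\cV=K_n\int_0^\infty w^{1+2/n}\mu(dw)$, where $K_n=\int|g_1|^2<\infty$.

A birth of size $w$ at $x$ moves a lineage at $y$ by $g_w(y-x)$. We describe positions in one of two frames.
\begin{itemize}
\item In the \emph{relative frame}, positions are measured from a reference lineage $Y_0\equiv0$. We put $\vartheta=1$ and $O=\R^n\setminus\{0\}$. This frame is used whenever (A) holds.
\item In the \emph{absolute frame}, $\vartheta=0$ and $O=\R^n$. This frame is used only when $\cV<\infty$.
\end{itemize}
Let $\Delta_w(y,x)=g_w(y-x)-\vartheta g_w(-x)$. For $\mathbf y\in(\R^n)^k$, write $\mathbf\Delta=(\Delta_w(y_i,x))_{i\le k}$, and for $F\in C_b^2$ set
\[
\cL F(\mathbf y)=\int\mu(dw)\int dx\,\big[F(\mathbf y+\mathbf\Delta)-F(\mathbf y)-\nabla F(\mathbf y)\cdot\mathbf\Delta\big].
\]
The compensating term accounts for deaths. A c\`adl\`ag process $\mathbf Y$ is a \emph{solution} if $F(\mathbf Y_t)-\int_0^t\cL F(\mathbf Y_s)\,ds$ is a local martingale for every such $F$. It is \emph{coalescing} if lineages that coincide, the reference lineage included, stay together from then on.

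\begin{theorem}\label{thm:wp}
Assume \emph{(A)}. For every $k$ and every starting point $\mathbf y$, there is a unique law $\PP_{\mathbf y}$ of a coalescing solution. These laws are strong Markov, exchangeable and consistent under taking subsamples. In both frames, the difference of two lineages has the law of a single lineage in the relative frame.
\end{theorem}

The proof is in Appendix \ref{app}. The \emph{incompressible coalescent} is this process, with blocks formed by the labels that share a position. Distinct blocks at $y_1,\dots,y_k$ with indices in $S$, $|S|\ge2$, merge at rate
\[
\int\mu(dw)\int dx\,\prod_{i\in S}1_{B_\ell(x)}(y_i)\prod_{i\notin S}\big(1-1_{B_\ell(x)}(y_i)\big).
\]
For almost every starting point there are no other mergers (Proposition \ref{prop:conv}). These rates have the form found in \cite{JKR}, with indicators of balls as participation probabilities. The difference is that blocks which do not merge also change type.

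\section{An exact correspondence}

Let $\rho=(\rho^1,\dots,\rho^p)$ be integrable nonnegative functions with $\sum_j\rho^j\le1$. They are the densities of $p$ families, or colours, and the rest of the population is uncoloured. Given $\mathbf y$, give each occupied position $y\in O$ the colour $j$ with probability $\rho^j(y)$, independently for different positions. Let $\mathcal H(\rho,\mathbf y,\mathbf j)$ be the probability that $y_i$ receives the colour $j_i$ for every $i$.

\begin{theorem}[Exact genealogy]\label{thm:exact}
Assume \emph{(A)}, and work in either frame.
\begin{enumerate}
\item[(i)] There is a realisation $(\pi_t)$ of $\psi$ on $O$ such that, for every $k$,
\begin{equation}\label{eq:mom}
\E\,\pi_t^{\otimes k}(d\mathbf x,d\mathbf y)=d\mathbf x\;\PP_{\mathbf x}(\mathbf Y_t\in d\mathbf y).
\end{equation}
Its dispersal rate is finite at every closed ball in $O$. In the absolute frame it is homogeneous, with dispersal variance $\cV$.
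\item[(ii)] There is a time-homogeneous Markov process $(\rho_t)$ of family densities, dual to the incompressible coalescent:
\begin{equation}\label{eq:dual}
\E_\rho\prod_{i=1}^k\rho_t^{j_i}(x_i)=\E_{\mathbf x}\mathcal H(\rho,\mathbf Y_t,\mathbf j)\qquad\text{for a.e. }\mathbf x .
\end{equation}
The family sizes $(\int\rho^j_t)_{t\ge0}$, $j=1,\dots,p$, are independent CSBPs with mechanism $\psi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Sample individuals according to a Poisson process of intensity $q$. By \eqref{eq:crm}, their ancestors at time $t$ in the past form a Poisson process on $O$ of intensity $u_t(q)$. So the mean-field equation $\partial_tu=-\psi(u)$ is exact for this coalescent. The ancestors of the whole population are locally finite if and only if Grey's condition $\int^\infty dq/\psi(q)<\infty$ holds.
\end{remark}

\subsection{The converse}

\begin{theorem}\label{thm:converse}
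\begin{enumerate}
\item[(i)] The mechanism $\psi$ has a realisation with finite dispersal rate at some ball if and only if \emph{(A)} holds.
\item[(ii)] Every homogeneous realisation of $\psi$ has dispersal variance at least $\cV$. If $\cV<\infty$, the bound is attained.
\end{enumerate}
\end{theorem}

Thus uniform density, independent reproduction and a finite dispersal variance are compatible in a homogeneous population exactly when $n\ge3$, $\gamma=0$ and $\int_0^\infty w^{1+2/n}\mu(dw)<\infty$. In the plane, no dependence between lineages can reconcile all three. The first two can still be kept, in the relative frame.

\subsection{Long-time behaviour and examples}

Let $\tau$ be the time at which two lineages merge, and let $\PP_y$ refer to initial separation $y$.

\begin{theorem}\label{thm:long}
Assume \emph{(A)}.
\begin{enumerate}
\item[(i)] If $\cV=\infty$, then $\PP_y(\tau<\infty)=1$ for all $y$. If $\cV<\infty$, then $\PP_y(\tau<\infty)\to0$ as $|y|\to\infty$.
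\item[(ii)] Let $n=2$ and let $\mu$ have bounded support. If $t\to\infty$ and $\log|y_t|/\log\sqrt t\to\xi\in[0,1]$, then
\[
\PP_{y_t}(\tau>t)\longrightarrow\xi^2 .
\]
\end{enumerate}
\end{theorem}

For coalescing random walks in the plane, the limit in (ii) is $\xi$ \cite{CG}. So, on this scale, the probability of non-identity grows like the square of the logarithm of the distance, and not like the logarithm.

\begin{example}[Stable branching]
Let $\gamma=0$ and $\mu(dw)=w^{-1-\alpha}dw$ with $\alpha\in(1,2)$. Then (A) holds if and only if $\alpha<1+2/n$, which covers every $\alpha$ in the plane. This is also the range in which stable super-Brownian motion has a density \cite{Fl}. We obtain a spatial counterpart of the Beta-coalescent. Since $\cV=\infty$, its lineages merge almost surely in every dimension.
\end{example}

\begin{example}[Feller branching and births of one size]
The Feller diffusion has no realisation with finite dispersal rate in any dimension $n\ge2$. For $\gamma=0$ and $\mu=\delta_w$, condition (A) holds in every dimension, and lineages merge almost surely only when $n=2$.
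\end{example}

\section{Proof of the exact correspondence}

We first estimate the generator. We then approximate the model by populations that offset each birth by culling in a large ball, and pass to the limit. Condition (A) is assumed in this section.

\subsection{An estimate on the displacements}

Put $q_R(v)=|v|^2\wedge R|v|$ and
\[
D_w(R)=w(\ell\wedge R)^2\big(1+1_{\{n=2\}}\log^+(R/\ell)\big),\qquad D(R)=\int D_w(R)\,\mu(dw).
\]
Then $D_w(R)\le CwR^2$. By (A) and dominated convergence, $D$ is finite and nondecreasing, $D(0+)=0$, and $D(R)/R^2\to0$ as $R\to\infty$.

Call an odd map $h\colon\R^n\to\R^n$ \emph{admissible} for $w$ if
\begin{equation}\label{eq:adm}
|h(x)|\le\ell\wedge\frac{\ell^n}{|x|^{n-1}},\qquad |\nabla h(x)|\le\frac{Cw}{|x|^{n}}\ \text{ for }|x|\ge2\ell,\qquad\int_{B_{5\ell}}|\nabla h|\le Cw ,
\end{equation}
where $\nabla h$ is the weak gradient. The map $g_w$ is admissible. The last bound holds because $T_w$ is radial with a nondecreasing profile.

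\begin{lemma}\label{lem:basic}
If $h$ is admissible for $w$ and $|y|\le R$, then $\int q_R\big(h(y-x)-h(-x)\big)\,dx\le CD_w(R)$.
\end{lemma}

\begin{proof}
Let $\ell\le R$. The region $|x|\le4R$ contributes at most $4\int_{B_{5R}}|h|^2\le CD_w(R)$. The rest contributes at most $CR^2w^2\int_{|x|>4R}|x|^{-2n}dx\le Cw\ell^2$.

Let $\ell>R$. The region $|x|\le4\ell$ contributes at most $R|y|\int_{B_{5\ell}}|\nabla h|\le CR^2w$. The rest contributes at most $CR^2w^2\int_{|x|>4\ell}|x|^{-2n}dx\le CR^2w$.
\end{proof}

By Taylor's formula, if $|\nabla F|\le1/R$ and $|\nabla^2F|\le1/R^2$, then
\begin{equation}\label{eq:gen}
|\cL F(\mathbf y)|\le CD(R)/R^2\qquad\text{whenever }\max_i|y_i|\le R .
\end{equation}
Fix a smooth $\chi$ with $1_{B_{1/2}}\le\chi\le1_{B_1}$, and let $\chi_R=\chi(\cdot/R)$. Let $\theta_R$ be the exit time of a single lineage from $B_R$. Applying \eqref{eq:gen} to $\chi_R$ gives, for any solution started at $y$,
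\begin{equation}\label{eq:exit}
\PP(\theta_R\le t)\le CtD(R)/R^2\qquad\text{if }|y|\le R/2 .
\end{equation}
In the absolute frame these bounds hold with $\cV$ in place of $D(R)$, and we read $D(R)$ as $\cV$ for the rest of this section.

\subsection{Local culling}

Let $\mu_m$ be the restriction of $\mu$ to $[1/m,m]$. Choose $L=L_m\ge m\vee2\ell(m)$ so large that
\[
\eps_m:=L^{1-n}\int w^2\mu_m(dw)\longrightarrow0 .
\]
For $w\in[1/m,m]$, put $\beta=w/|B_L|\le1/4$. Let $T=(1-\beta)^{-1/n}T_w$ on $B_L$, and let $T$ be the identity outside $B_L$. This map sends Lebesgue measure to
\[
w\delta_0+J(a)\,da,\qquad J=1-\beta1_{B_L}.
\]
So a birth is now offset by culling a fraction $\beta$ of the ball of radius $L$. Let $S$ be the inverse of $T$ on $\R^n\setminus\{0\}$. Then $|Sa|^n=(1-\beta)|a|^n+\ell^n$ for $0<|a|\le L$. Both $T-\mathrm{id}$ and $s=S-\mathrm{id}$ vanish outside $B_L$ and are admissible, with constants independent of $m$.

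Take a Poisson process of events $(t,x,w)$ with intensity $dt\,dx\,\mu_m(dw)$. An event acts on lineages through the map
\[
\Phi(y)=T(y-x)+b,\qquad b=T(x)\ \text{ if }\vartheta=1,\qquad b=x\ \text{ if }\vartheta=0 .
\]
Each lineage jumps at a bounded rate. Let $\Phi^m_t(y)$ be its position at time $t$, let $P_t^m$ be its semigroup, and let $\cL_m$ be the generator of finitely many lineages.

The jumps integrate to zero in $x$. So $\cL_m$ has the same compensated form as $\cL$, with $T-\mathrm{id}$ in place of $g_w$. Hence \eqref{eq:gen} and \eqref{eq:exit} hold uniformly in $m$. By \eqref{eq:adm} and dominated convergence, $\cL_mF\to\cL F$ locally uniformly, and $\cL F$ is continuous. It follows that the approximating processes are tight, and that every limit point is a solution.

\begin{lemma}\label{lem:adj}
Let $f\ge0$ be bounded with bounded support, and zero outside $O$.
\begin{enumerate}
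\item[(a)] $\int P_t^mf\le e^{C\eps_mt}\int f$.
\item[(b)] If $R\ge1$ and $f$ vanishes outside $B_{R/2}$, then $\int(1-\chi_R)P^m_tf\le C_t\big(D(R)/R^2+\eps_m\big)\int f$.
\item[(c)] In the relative frame,
\[
\lim_{\delta\downarrow0}\,\sup_m\int\PP\big(0<|\Phi^m_{t'}(y)|\le\delta\text{ for some }t'\le t\big)\,dy=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the absolute frame a lineage is a symmetric random walk, and (a) and (b) follow from \eqref{eq:gen}. So let $\vartheta=1$. Then $\Phi(y)=T(y-x)+T(x)$. The change of variables $(y-x,x)\mapsto(T(y-x),T(x))$ gives $\int\varphi\,\cL_mf=\int f\,\cL_m^*\varphi$, where
\[
\cL_m^*\varphi(y)=\int\mu_m(dw)\Big\{\int\big[J(y-b)J(b)\varphi(y+\Delta^*)-\varphi(y)\big]db+2J(y)\int_{B_\ell}\varphi(Sy+z)\,dz\Big\}
\]
and $\Delta^*=s(y-b)-s(-b)$. Put $e(b)=1-J(y-b)J(b)$. Then $0\le e\le2\beta$ and $2w-\beta w\le\int e\le2w$. The expression in braces equals
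\begin{multline*}
\int[\varphi(y+\Delta^*)-\varphi(y)]\,db-\int e(b)[\varphi(y+\Delta^*)-\varphi(y)]\,db\\
+2J(y)\int_{B_\ell}[\varphi(Sy+z)-\varphi(y)]\,dz+\varphi(y)\Big(2J(y)w-\int e\Big).
\end{multline*}
The last term is at most $2\beta w\|\varphi\|_\infty$ in absolute value. So $|\cL_m^*1|\le C\eps_m$, and (a) follows.

For (b), take $\varphi=\chi_R$ and $|y|\le R$. The first term is $O(D_w(R)/R^2)$, by Lemma \ref{lem:basic} and $\int\Delta^*db=0$. The second is at most $C\beta\int|s|\le Cw^2L^{1-n}$. The third is $O(w)$ in all cases. If $\ell\le R/4$, it is $O(w\ell^2/R^2)$, by the symmetry in $z$ and because $|s(y)|\le C\ell^2/R$ wherever $\nabla\chi_R(y)\neq0$. For $|y|>R$ we have $\cL_m^*\chi_R(y)\ge0$. Hence
\[
\cL_m^*\chi_R\ge-C\big(D(R)/R^2+\eps_m\big)
\]
everywhere. This bounds $\int\chi_RP^m_tf$ from below, and together with (a) it gives (b).

For (c), let $\varphi=\chi_{2\delta}1_O$. By optional stopping and (a), the integral in (c) is at most $|B_{2\delta}|+C_t\int(\cL_m\varphi)^+$. We have $\int\cL_m\varphi=\int\varphi\,\cL_m^*1\le C\delta^n$. The function $(\cL_m\varphi)^-$ vanishes outside $B_{2\delta}$. Inside, it is at most $CD(2\delta)/\delta^2+\kappa(y)$, where
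\[
\kappa(y)=\int|B_\ell\cap B_\ell(y)|\,\mu(dw)
\]
bounds the rate of jumping to $0$. Therefore
\[
\int(\cL_m\varphi)^+\le C\delta^n+C\delta^{n-2}D(2\delta)+\int w\,(w\wedge|B_{2\delta}|)\,\mu(dw).
\]
This tends to zero with $\delta$, uniformly in $m$.
\end{proof}

\begin{proposition}\label{prop:conv}
Start $k$ lineages from a bounded density with compact support. Then the approximating processes converge in law to the incompressible coalescent. In the limit, each pair of lineages stays at a distance bounded away from zero on bounded time intervals, until it merges by a jump.
\end{proposition}

\begin{proof}
The difference $Z$ of two approximating lineages is a single lineage in the relative frame, with a bounded initial density. Consider the set of paths with $|Z_{t_1}|<\delta$ and $Z_{t_2}\ne0$ for some $t_1<t_2<t$. It is open in the Skorokhod topology. Since $0$ is absorbing, Lemma \ref{lem:adj}(c) shows that its probability tends to zero with $\delta$, uniformly in $m$. The same is then true for every limit point. So limit points are coalescing and have the stated property. Theorem \ref{thm:wp} identifies them.
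\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Let $\pi_t^m$ be the image of Lebesgue measure under $x\mapsto(x,\Phi_t^m(x))$. Its integrals against compactly supported continuous functions are uniformly bounded, and their mixed moments converge by Proposition \ref{prop:conv}. So $\pi^m_t$ converges in law, in the vague topology, to a random measure $\pi_t$ satisfying \eqref{eq:mom}. The first marginal of $\pi_t$ is at most Lebesgue measure and has Lebesgue measure as its mean. Hence it equals Lebesgue measure.

\medskip\noindent\emph{The second marginal.} Let $f\in C_c(O)$ be nonnegative. Run the events forwards in time: put $f_0=f$, and replace $f_r$ by $f_r\circ\Phi$ at an event at time $r$. Up to a translation, an event changes $f_r$ only in $B_L(b)$, and only if this ball meets the support of $f_r$. So the number of balls of radius $L$ needed to cover the support is dominated by a Yule process, and there is no explosion. By time reversal of the Poisson process, $f_t$ has the law of $f\circ\Phi_t^m$.

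Let $h\ge0$ be bounded with bounded support and zero outside $O$, and put $I=\int h$. Then
\[
\int h\circ\Phi=I+wh(b)-\eta(b),\qquad \eta(b)=\beta\int_{B_L(b)}h .
\]
Here $0\le\eta\le\beta I$ and $\int\eta=wI$. The intensity $\mathsf m(db)$ of $b$ is $db$ if $\vartheta=0$, and $J(b)\,db+w\delta_0$ if $\vartheta=1$. Expanding in $\eta$ and $\beta$, we get in both cases
\[
\Big|\int\big(e^{-wh(b)+\eta(b)}-1\big)\,\mathsf m(db)-\int\big(e^{-wh(b)}-1+wh(b)\big)\,db\Big|\le C\beta w(I+I^2)e^{\beta I}.
\]
Let $\psi_m$ be the mechanism with L\'evy measure $\mu_m$, and $u^m$ its cumulant. Since $\beta\le1/4$, the generator of the forward process maps $e^{-\int h}$ to $e^{-\int h}\int\psi_m(h)+O(\eps_m)$, uniformly in $h$. Apply this with $h=u^m_{t-r}\circ f_r$. The main term cancels with the derivative in $r$, and we obtain
\[
\E\exp\Big(-\int f\circ\Phi_t^m\Big)=\exp\Big(-\int u_t^m(f)\Big)+O(t\eps_m).
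\]
By Lemma \ref{lem:adj}(b), no mass escapes to infinity in the first coordinate. So $\int f\circ\Phi^m_t$ converges in law to $M_t(f)$. Since $u^m\to u$, this proves \eqref{eq:crm}.

\medskip\noindent\emph{Dispersal.} Let $B\subset O$ be a closed ball, and let $B'\subset O$ be a slightly larger one. Take a smooth $\varphi$ with $1_B\le\varphi\le1_{B'}$. By \eqref{eq:gen} and \eqref{eq:exit}, both $\E_x(|Y_t-x|^2\wedge1)$ and $|\E_x\varphi(Y_t)-\varphi(x)|$ are $O(t)$, uniformly on $B'$. Since $\E M_t(\varphi)=\int\varphi$,
\[
\int_{x\notin B'}\PP_x(Y_t\in B)\,dx\le\int_{B'}\big(\varphi(x)-\E_x\varphi(Y_t)\big)\,dx=O(t).
\]
So the dispersal rate is finite. In the absolute frame the laws $\PP_{\mathbf x}$ commute with translations, and a lineage is a centred L\'evy process with $\E_x|Y_t-x|^2=\cV t$. This completes the proof of (i).

\medskip\noindent\emph{The forward process.} Given $\rho$, draw $\pi_t$. Give each atom $y\in O$ of $M_t$ the colour $j$ with probability $\rho^j(y)$, independently. At such an atom, let $\tilde\rho^j$ be the indicator of colour $j$. Put $\tilde\rho^j=\rho^j$ on the rest of $O$, and $\tilde\rho^j=0$ outside $O$. Define
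\[
\rho_t^j(x)\,dx=\int_y\tilde\rho^j(y)\,\pi_t(dx,dy).
\]
Under $\pi_t^{\otimes k}$, two ancestors coincide only at an atom of $M_t$. So \eqref{eq:mom} gives \eqref{eq:dual}.

By \eqref{eq:crm}, $\E M_t^{\otimes k}$ is Lebesgue measure off the diagonals of $O^k$. Hence, from an absolutely continuous initial law, the distinct positions of $\mathbf Y_t$ in $O$ have an absolutely continuous joint law. We may therefore apply \eqref{eq:dual} again at these positions. The Markov property of $\mathbf Y$ then gives the Chapman--Kolmogorov equations for the moments, and the moments determine the laws. This defines the Markov process $(\rho_t)$.

Finally, $\int\rho_t^j=M_t(\tilde\rho^j)$. The colouring theorem for Poisson processes gives
\[
\E_\rho\exp\Big(-\sum_jq_j\int\rho_t^j\Big)=\exp\Big(-\sum_ju_t(q_j)\int\rho^j\Big).
\]
Together with the Markov property, this proves (ii).\qed

\section{Proof of the converse}

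The existence claims in Theorem \ref{thm:converse} follow from Theorem \ref{thm:exact}. For the rest, let $(\pi_t)$ be any realisation on an open set $O$. The point is that $T_w$ is the cheapest way to make room for a mass $w$. For $R>\ell$, put
\[
U(x)=U_{w,R}(x)=2\int_{|x|}^R|g_w(re_1)|\,dr .
\]
For fixed $R$, we have $U_{w,R}(0)\to0$ as $w\to0$.

\begin{lemma}\label{lem:ot}
Let $Q$ be a ball whose closed $R$-neighbourhood $Q^R$ lies in $O$. Let $\mathcal I$ be an open interval with compact closure in $(0,\infty)$, and let $H\in(0,\infty]$. Suppose that $\ell(w)<R$ and $U_{w,R}(0)\le H$ for all $w\in\mathcal I$. Then
\[
\liminf_{t\downarrow0}\frac1t\,\E\int1_{\{y\in Q^R\}}(|x-y|^2\wedge H)\,d\pi_t\ \ge\ |Q|\int_{\mathcal I}\mu(dw)\int_{B_R}|g_w|^2 .
\]
\end{lemma}

\begin{proof}
The function $|x|^2+U(x)$ has gradient $2T_w$, so it is convex. Hence
\[
V(y)=\inf_x\{|x-y|^2+U(x)\}
\]
satisfies $V(T_wx)=U(x)+|g_w(x)|^2$. Also $V\le U$. The positive parts $U^+$ and $V^+$ therefore vanish outside $B_R$, and
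\begin{equation}\label{eq:kant}
V^+(y)-U^+(x)\le1_{B_R}(y)\,(|x-y|^2\wedge H).
\end{equation}
Moreover,
\begin{equation}\label{eq:value}
wV^+(0)+\int V^+-\int U^+=\int\big(V^+(T_wx)-U^+(x)\big)\,dx\ge\int_{B_R}|g_w|^2 .
\end{equation}

Consider the event that exactly one atom $(X,W)$ of $M_t$ lies in $Q\times\mathcal I$. On this event, take the potentials for $w=W$, centre them at $X$, and integrate \eqref{eq:kant} against $\pi_t$. Given the event and $(X,W)$, the rest of $M_t$ has mean at least $1-C\lambda_t(\mathcal I)$ times Lebesgue measure on $O$. So, by \eqref{eq:value}, the expectation in the statement is at least
\[
e^{-|Q|\lambda_t(\mathcal I)}\,|Q|\int_{\mathcal I}\Big(\int_{B_R}|g_w|^2-C\lambda_t(\mathcal I)\Big)\lambda_t(dw).
\]
Divide by $t$ and use $\lambda_t/t\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Suppose that the dispersal rate at $B$ is finite. Choose $Q$ and $R$ with $Q^R\subset B$, and take $H=1$. Lemma \ref{lem:ot} shows that $\int_{B_R}|g_w|^2$ is $\mu$-integrable near $w=0$. This quantity is of order $w^2\log(1/w)$ if $n=2$, and of order $w^{1+2/n}$ if $n\ge3$. So the integral in (A) is finite.

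It remains to show that $\gamma=0$. Put
\[
\mathcal C_t=\int1_{\{x\in B\text{ or }y\in B\}}(|x-y|^2\wedge1)\,d\pi_t,
\]
and let $t\downarrow0$ along a sequence on which $\E\mathcal C_t\le Kt$. Let $\varphi_1,\dots,\varphi_k$ be smooth functions supported in $B$, with orthonormal gradients. By Taylor's formula,
\[
M_t(\varphi_i)-\int\varphi_i=A_i+O(\mathcal C_t),\qquad A_i=\int1_{\{x\in B,\,|x-y|\le1\}}\nabla\varphi_i(x)\cdot(y-x)\,d\pi_t .
\]
The fields $\nabla\varphi_i(x)$ are orthonormal in $L^2(\pi_t)$, because the first marginal is Lebesgue measure. Bessel's inequality gives $\sum_iA_i^2\le\mathcal C_t$.

On the other hand, $\psi(q)/q^2\to\gamma$ as $q\to\infty$, so $q/\sqrt t-u_t(q/\sqrt t)\to\gamma q^2$. Apply \eqref{eq:crm} to the positive and negative parts of $\varphi_i$, which give independent variables. It follows that $t^{-1/2}(M_t(\varphi_i)-\int\varphi_i)$ converges in law to a centred Gaussian variable of variance $2\gamma\int\varphi_i^2$. So does $t^{-1/2}A_i$, and Fatou's lemma yields
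\[
2\gamma\sum_{i\le k}\int\varphi_i^2\le K .
\]
Let the $\varphi_i$ approximate the Dirichlet eigenfunctions of $B$. The sum then approaches the sum of the first $k$ reciprocal eigenvalues. By Weyl's law this is unbounded in $k$ when $n\ge2$. Hence $\gamma=0$, which proves (i).

For (ii), suppose that the dispersal variance $v$ is finite. By translation invariance the dispersal rate is finite, so $\gamma=0$. Lemma \ref{lem:ot} with $H=\infty$ gives
\[
|Q^R|\,v\ge|Q|\int_{\mathcal I}\mu(dw)\int_{B_R}|g_w|^2 .
\]
Let $Q\uparrow\R^n$, then $R\uparrow\infty$, and then $\mathcal I\uparrow(0,\infty)$.
\end{proof}

\section{Proof of the long-time behaviour}

In this section $Y$ is a single lineage in the relative frame, and $\tau$ is its hitting time of $0$. We write $r=|y|$ and $\Delta=\Delta_w(y,x)$. The process $Y$ is a semimartingale whose jump compensator is given by $\cL$ \cite[Theorem II.2.42]{JS}. Put
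\[
N(r)=\int_{\{\ell\ge r\}}w\,\mu(dw).
\]
The rate of jumping to $0$ is $\kappa(y)\ge cN(r)$. Hence
\begin{equation}\label{eq:haz}
\E_y\int_0^\tau N(|Y_s|)\,ds\le C .
\end{equation}
Since $|\Delta|\le2\ell$, Lemma \ref{lem:basic} gives, for $0<\delta\le2$,
\begin{equation}\label{eq:large}
\int\mu(dw)\int|\Delta|\,1_{\{|\Delta|>\delta r\}}\,dx\le C_\delta\,rN(\delta r/2).
\end{equation}
Let $R_j=8^j$ and $a_j=R_j^2N(R_j)/D(R_j)\le1$.

\begin{lemma}\label{lem:series}
If $\sum_ja_j=\infty$, then $\tau<\infty$ almost surely.
\end{lemma}

\begin{proof}
In this case $N$ is positive everywhere. On $\{\tau=\infty\}$ the integral in \eqref{eq:haz} is finite, so $Y$ is unbounded. By \eqref{eq:large} with $\delta=2$, it has only finitely many jumps larger than $2|Y_{s-}|$. Hence the events
\[
E_j=\{\theta_{R_j}<\infty,\ |Y_{\theta_{R_j}}|\le3R_j\}
\]
occur for all large $j$.

On $E_j$, by \eqref{eq:exit}, the conditional probability that $\theta_{R_{j+1}}-\theta_{R_j}\ge cR_{j+1}^2/D(R_{j+1})$ is at least $1/2$. If this happens and $\tau=\infty$, the interval $[\theta_{R_j},\theta_{R_{j+1}})$ contributes at least $ca_{j+1}$ to the integral in \eqref{eq:haz}. By the conditional Borel--Cantelli lemma, the integral is infinite on $\{\tau=\infty\}$. So this event is null.
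\end{proof}

\subsection{Dimension at least three}

Here $D(R_{j+1})-D(R_j)\le R_{j+1}^2N(R_j)=64a_jD(R_j)$. If $\cV=\infty$, then $D$ is unbounded. So $\sum a_j=\infty$, and Lemma \ref{lem:series} applies.

Now let $\cV<\infty$. Call a jump \emph{large} if $|\Delta|>\delta r$, where $\delta$ is small. Since $g_w(x)$ is square integrable for $\mu(dw)\,dx$, the covariance matrix of the other jumps tends to $(2\cV/n)\,\mathrm{Id}$ as $r\to\infty$. By \eqref{eq:large}, the compensator of the large jumps is a drift of size $o(1/r)$.

The function $F(y)=r^{-1/2}$ has Laplacian $-\frac12(n-\frac52)r^{-5/2}$. So we can fix $\delta$ and $r_0$ such that the generator of $Y$, killed at its first large jump, maps $F$ to at most $-cr^{-5/2}$ for $r\ge r_0$.

Let $\zeta$ be the time of the first large jump or of the first entrance into $B_{r_0}$, whichever comes first. By optional stopping, the probability of entering $B_{r_0}$ with no large jump is at most $(r_0/|y|)^{1/2}$, and
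\[
\E_y\int_0^\zeta|Y_s|^{-5/2}ds\le C|y|^{-1/2}.
\]
Use this bound at time $0$, and again at the first entrance into the annulus $\{R\le r<2R\}$. The expected time spent in this annulus before $\zeta$ is then at most $CR^2\min\{1,(R/|y|)^{1/2}\}$. By \eqref{eq:large}, the probability of a large jump by time $\zeta$ is at most
\[
C\sum_{R=2^jr_0}R^2N(\delta R/2)\min\{1,(R/|y|)^{1/2}\}.
\]
The series $\sum R^2N(\delta R/2)$ converges because $\cV<\infty$. So the bound tends to zero as $|y|\to\infty$. This proves Theorem \ref{thm:long}(i) for $n\ge3$.

\subsection{The plane}

Identify $\R^2$ with $\mathbb C$. By isotropy we may take $y=r>0$, so that $\Delta=g_w(r-x)+g_w(x)$.

\begin{lemma}\label{lem:plane}
For $\ell\le r$,
\[
\int|\Delta|^2dx=\frac{w^2}{\pi}\log\frac r\ell+O(w^2),\qquad\int\Delta^2dx=O(w^2),\qquad\int|\Delta|^3dx\le Cw^2\ell .
\]
Moreover, $w^{-2}\int\Delta^2dx\to1/(2\pi)$ as $\ell/r\to0$. Here $\Delta^2$ is the complex square.
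\end{lemma}

\begin{proof}
The third bound follows from \eqref{eq:adm}. Put $x=rz$. Then $(r/w)g_w(rz)$ is bounded by $C/|z|$, and tends to $-1/(2\pi\bar z)$ as $\ell/r\to0$. Also, $(r/w)|\Delta|\le C/|z|^2$ for $|z|\ge4$.

Subtract from $\Delta^2$ the terms $g_w(x)^21_{\{|x|<r\}}$ and $g_w(r-x)^21_{\{|r-x|<r\}}$. By rotation, both have integral zero. After rescaling, the remainder is dominated by a fixed integrable function of $z$. This gives the second bound. It also shows that the limit of $w^{-2}\int\Delta^2dx$ is the complex conjugate of
\[
\frac1{4\pi^2}\lim_{R\to\infty}\int_{|z|<R}\Big[\frac{2}{z(1-z)}+\frac{1_{\{|z|>1\}}}{z^2}+\frac{1_{\{|1-z|>1\}}}{(1-z)^2}\Big]d^2z .
\]
The last two terms contribute zero. The average of $1/(z(1-z))$ over a circle centred at $0$ is $1$ for radii below $1$, and $0$ for radii above $1$. So the limit is $2\pi/(4\pi^2)$.

The same subtraction for $|\Delta|^2$ gives $\int|\Delta|^2dx=2\int_{B_r}|g_w|^2+O(w^2)$, which is the first formula.
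\end{proof}

Put
\[
Z=\log\max\big(|1+\Delta/r|,\tfrac12\big),\qquad I_w(r)=\int\big(Z-\operatorname{Re}\Delta/r\big)\,dx .
\]
By Lemma \ref{lem:basic}, $|I_w|\le Cw$. Expand the logarithm to second order and use Lemma \ref{lem:plane}. This yields a $\delta\in(0,1/4)$ such that
\begin{equation}\label{eq:log}
I_w(r)\le0\quad\text{and}\quad\int Z^2dx\ge cD_w(r)/r^2\qquad\text{whenever }\ell\le\delta r .
\end{equation}
Let $G(R)=\E_y\int_0^\tau1_{\{|Y_s|\le R\}}\,ds$.

\begin{lemma}\label{lem:occ}
For $A>1$ we have $G(AR)\le C_A\big(G(R)+R^2/D(R)\big)$, uniformly in $R$ and $y$. In particular, $G(R)$ is bounded in $y$ for each $R$.
\end{lemma}

\begin{proof}
If $\ell\ge\delta r$, then $Z\le-c$ on a set of area at least $cw$. For $\ell\ge r$, take the set $B_\ell\cap B_\ell(y)$. For $\delta r\le\ell\le r$, take a disc of radius $cr$ around $r/2$, and use $|y+\Delta|\le|T_w(r-x)|+|T_w(x)|$. Together with \eqref{eq:log} and $|I_w|\le Cw$, this shows that for some large $p$, and all $w$ and $r$,
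\[
\int(e^{-pZ}-1+pZ)\,dx-pI_w(r)\ge cD_w(r)/r^2 .
\]
Let $\varphi$ be smooth, radial and nonincreasing, with $\varphi(y)=(r/R)^{-p}$ for $r\ge R/2$. We choose it as a dilation of a fixed function. For $r\ge R$ we have $\varphi(y+\Delta)\ge\varphi(y)e^{-pZ}$, and so $\cL\varphi\ge c\,\varphi\,D(r)/r^2$. For $r\le R$, \eqref{eq:gen} gives $|\cL\varphi|\le CD(R)/R^2$. Since $\varphi$ is bounded, Dynkin's formula yields
\[
c_A\frac{D(R)}{R^2}\big(G(AR)-G(R)\big)\le C+C\frac{D(R)}{R^2}G(R).
\]
For the last claim, start from a small $R$ with $N(R)>0$ and use \eqref{eq:haz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}(i) for $n=2$]
By Lemma \ref{lem:series} we may assume that $\sum a_j<\infty$. Let $F\ge0$ be smooth, radial and nondecreasing, with $F=\log r$ for $r\ge2$. For $r\ge1/\delta$, \eqref{eq:log} gives
\[
\cL F(y)\le\int I_w(r)\,\mu(dw)\le CN(\delta r)\le C\sum_{j\ge0}\big(N(R_j)-N(R_{j+1})\big)1_{\{r\le R_{j+1}/\delta\}}.
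\]
For smaller $r$, $\cL F$ is bounded. By Lemma \ref{lem:occ},
\[
\E_y\int_0^\tau(\cL F)^+(Y_s)\,ds\le C+C\sum_j\big(N(R_j)-N(R_{j+1})\big)G(R_j)+C\sum_ja_j .
\]
The first sum is at most the left side of \eqref{eq:haz}, so the whole expression is finite. Hence $\PP_y(\theta_R<\infty)\le(F(y)+C)/\log R$, and $Y$ is almost surely bounded. Since $G(R)<\infty$ for all $R$, we conclude that $\tau<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}(ii)]
The jumps are now bounded. Put $\sigma^2=\int w^2\mu(dw)$, and let $v_\parallel$ and $v_\perp$ be the radial and tangential variances of the jumps per unit time. By Lemma \ref{lem:plane}, as $r\to\infty$,
\[
v_\parallel=\frac{\sigma^2}{2\pi}\log r+O(1),\qquad v_\parallel-v_\perp\longrightarrow\frac{\sigma^2}{2\pi}.
\]
For $F(y)=f(\log r)$, the second-order part of $\cL F$ is $\big(v_\parallel f''-(v_\parallel-v_\perp)f'\big)/(2r^2)$. Let $F_p\ge0$ be smooth, radial and nondecreasing, with $F_p=(\log r)^p$ for $r\ge e$. The third-order remainder is $O((\log r)^{p-1}r^{-3})$. Therefore
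\[
\cL F_p(y)=\frac{\sigma^2p\,(\log r)^{p-1}}{4\pi r^2}\,\big(p-2+o(1)\big).
\]
Fix a small $\eps>0$. Outside some ball we have $\cL F_{2-\eps}\le0\le\cL F_{2+\eps}$. By Lemma \ref{lem:occ}, the expected time spent in that ball before $\tau$ is bounded. Optional stopping gives, for large $R>|y|$,
\begin{equation}\label{eq:two}
\frac{F_{2+\eps}(y)-C}{(\log(R+C))^{2+\eps}}\le\PP_y(\theta_R<\infty)\le\frac{F_{2-\eps}(y)+C}{(\log R)^{2-\eps}} .
\end{equation}
Similarly, $\cL|y|^2$ is nonnegative and tends to infinity. So $\E_y(\theta_R\wedge\tau)\le CR^2$.

For the upper bound we may assume $\xi<1-2\eps$. Take $R=t^{1/2-\eps}$. Then $\PP_y(\tau>t)\le\PP_y(\theta_R<\infty)+CR^2/t$. By \eqref{eq:two}, the upper limit is at most $(\xi/(1-2\eps))^{2-\eps}$.

For the lower bound, take $R=t^{1/2+\eps}$. Since $0$ is absorbing,
\[
\PP_y(\tau>t)\ge\PP_y(\theta_R<\infty)-\PP_y(\theta_R\le t).
\]
The last term tends to zero by \eqref{eq:exit}, because $D(R)=O(\log R)$. So the lower limit is at least $(\xi/(1+2\eps))^{2+\eps}$. Let $\eps\downarrow0$.
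\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:wp}}\label{app}

The maps $g_w$ are not Lipschitz near the sphere of radius $\ell$. We remove this singularity by labelling the events near each lineage from that lineage's point of view.

\medskip\noindent\emph{Local uniqueness.} Let $\mathbf y^0$ have distinct coordinates in $O$. Choose $\delta$ such that the balls $B_{3\delta}(y_i^0)$, together with $B_{3\delta}$ if $\vartheta=1$, are disjoint. Choose $R_0$ such that they all lie in $B_{R_0/2}$. Let
\[
\mathcal N=\{\mathbf y:\max_i|y_i-y_i^0|\le\delta\}.
\]
Since $n\ge2$, there is a smooth divergence-free field, linear in $\mathbf y-\mathbf y^0$, that is supported in $\bigcup_iB_{3\delta}(y^0_i)$ and equals $y_i-y_i^0$ on $B_{2\delta}(y_i^0)$. Its time-one map $\Theta_{\mathbf y}$ preserves volume and is Lipschitz in $\mathbf y\in\mathcal N$. It translates $B_\delta(y_i^0)$ onto $B_\delta(y_i)$. So on $\mathcal N$ we may replace $\Delta_w(y_i,x)$ in the definition of $\cL$ by
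\[
\Gamma_i(\mathbf y,x,w)=\Delta_w(y_i,\Theta_{\mathbf y}x).
\]

The set $\mathcal B=\{(x,w):\ell\ge\delta/2,\ |x|\le R_0+4\ell\}$ has finite measure for $dx\,\mu(dw)$. Outside $\mathcal B$, the map $\mathbf y\mapsto g_w(y_i-\Theta_{\mathbf y}x)$ has Lipschitz constant at most $Cw(1+|x|)^{-n}$. Indeed, it is constant if $x\in B_\delta(y_i^0)$, and otherwise the gradient bound in \eqref{eq:adm} applies. The same holds for $g_w(-\Theta_{\mathbf y}x)$ when $\vartheta=1$. This Lipschitz constant is square integrable on $\mathcal B^c$, and so is $\Gamma_i$.

The compensator of the jumps in $\mathcal B$ is
\[
\int_{\{\ell\ge\delta/2\}}\mu(dw)\int_{|x|\le R_0+4\ell}g_w(y_i-x)\,dx .
\]
The gradient in $y_i$ of the inner integral is a surface integral of size at most $Cw$. So this drift is Lipschitz.

Extend the coefficients to all configurations by projecting onto $\mathcal N$. We obtain a stochastic differential equation with a Lipschitz drift, $L^2$-Lipschitz compensated jumps, and further jumps at a finite rate. It has a unique strong solution. Its martingale problem is therefore well posed \cite{Kurtz}. By \cite[Theorem 4.6.1]{EK}, the law of a solution for $\cL$, stopped on leaving the interior of $\mathcal N$, is unique.

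\medskip\noindent\emph{Global uniqueness.} Patch these neighbourhoods together as in \cite[Section 4.6]{EK}. This gives uniqueness up to the exit from any compact set of configurations with distinct coordinates in $O$. Solutions do not explode, by \eqref{eq:exit}, and they are quasi-left-continuous \cite[Theorem 4.3.12]{EK}. So the law is unique up to and including the first time at which two lineages coincide. After that time, a coalescing solution is a coalescing solution with fewer lineages. Uniqueness follows by induction on their number.

\medskip\noindent\emph{Existence and further properties.} The approximating processes of Section 4.2 are tight, and their limit points are solutions. Stop such a solution at the first coincidence. By uniqueness, the stopped law depends measurably on the starting point. Restart with the remaining distinct lineages, and repeat. This gives a coalescing solution.

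Conditioning at a stopping time preserves the class of coalescing solutions, so uniqueness yields the strong Markov property. Permutations and subsamples of a coalescing solution are coalescing solutions. Finally, the substitution $x\mapsto x+y_j$ shows that the differences $Y_i-Y_j$ form a coalescing solution in the relative frame. Uniqueness gives the remaining claims.\qed

\end{document}
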